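\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Lim}{\operatorname*{Lim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{A short proof of the absence of anomalous enstrophy dissipation for damped and driven Navier-Stokes equations in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} Constantin and Ramos proved that, for the damped and driven Navier-Stokes equations in $\R^2$, the long time average of the enstrophy dissipation rate tends to zero with the viscosity. We give a direct proof, with an explicit bound. The energy identity of the heat equation provides a length scale through which little enstrophy flows, and the enstrophy balance below that scale gives the result. The proof uses no compactness, invariant measures or solutions of the Euler equations.

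\medskip

\noindent{\bf key words} Inviscid limit, anomalous dissipation, enstrophy flux, long time averages.

\section{Introduction}

Viscosity dissipates quantities that ideal incompressible flow conserves. A basic question about the inviscid limit is whether this dissipation disappears together with the viscosity; when it does not, it is called anomalous. In two dimensions the quantity of interest is the enstrophy, the integral of the square of the vorticity $\omega$. Its rate of dissipation is measured by $\nu\|\nabla\omega\|_{L^2}^2$, where $\nu$ is the viscosity.

The question can be posed on a fixed time interval or in the permanent regime. On a fixed interval there is no anomaly when the initial vorticity is square integrable (\cite{eyink}, \cite{lml}). In the permanent regime a forced flow is averaged over infinite time before $\nu$ is sent to zero, so the flow has unlimited time in which to create small scales. Bernard (\cite{bernard}) argued that linear friction suppresses the anomaly in this regime. Constantin and Ramos (\cite{cr}, Theorem 5.2) proved that it does: for the damped and driven equations with force $f\in W^{1,1}\cap W^{1,\infty}$, and initial data of finite energy with vorticity in $L^1\cap L^\infty$,
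\begin{equation}
\lim_{\nu\to 0}\nu\left(\limsup_{t\to\infty}\frac1t\int_0^t\|\nabla\omega^\nu(\tau+t_0)\|^2_{L^2(\R^2)}\,d\tau\right)=0
\label{main}
\end{equation}
holds for every $t_0>0$.

Their proof is by contradiction. It represents the time averages by stationary statistical solutions, extracts a limit as $\nu\to0$, and proves an enstrophy balance for the limit by adapting the renormalization theory of DiPerna and Lions (\cite{dpl}) to measures in function space. Related schemes were later applied to the surface quasi-geostrophic equation (\cite{ctv}) and to random forces (\cite{bf}). Wagner (\cite{wagner}) simplified the proof. He works with invariant measures on global attractors and with complete trajectories, and he invokes the strong convergence of vorticity in the inviscid limit (\cite{ccs}, \cite{nlsw}). His theorem also covers $p$-enstrophies and unbounded vorticities, which we do not consider.

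In this paper we derive (\ref{main}) from an estimate for one solution, at one viscosity, on one time interval. Let $\omega_s=e^{s\Delta}\omega$. The flux of enstrophy through the length scale $\sqrt s$ is at most a constant times $\sqrt s\,\|\nabla\omega_s\|_{L^2}$. On the other hand,
$$
\int_0^\infty s\|\nabla\omega_s\|_{L^2}^2\,\frac{ds}{s}\le\frac12\|\omega\|^2_{L^2}.
$$
The interval $\nu\le s\le\sqrt\nu$ has large measure with respect to $ds/s$, so it contains a scale at which the average flux is small. Viscosity hardly acts above that scale and the force hardly acts below it. Therefore little enstrophy is dissipated.

The ingredients have a history. The commutator that we estimate is an undifferentiated form of the one in (\cite{dpl}), and its use to bound a flux goes back to (\cite{cet}). Dissipation is bounded by comparing the total and the filtered balances in, for instance, (\cite{de}). The gain obtained by averaging commutators logarithmically over scales is known in the theory of transport equations (\cite{bbj}, \cite{bj}, \cite{ms}, \cite{hs}). The closest of these works are that of Meyer and Seis (\cite{ms}), who sum high frequency balances over dyadic scales using Littlewood-Paley theory, and that of Huysmans and Said (\cite{hs}), who integrate the commutator over scales using singular integral estimates. Logarithmic bounds on the dissipation of passive scalars in finite time appear in (\cite{bn}, \cite{bcc}, \cite{ms}). Our contribution is the observation that for (\ref{main}) the displayed inequality can replace all of this harmonic analysis, and all of the compactness arguments in (\cite{cr}, \cite{wagner}). We use no result from the papers just cited.

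The paper is organized as follows. The second section contains the equations and the elementary bounds on the vorticity. In the third section we estimate the flux and select the scale. In the fourth section we prove (\ref{main}), with the rate $|\log\nu|^{-1/2}$ if the curl of the force has any positive Sobolev regularity. The fifth section is not needed for (\ref{main}). It shows that the same estimate gives the companion results of (\cite{cr}) on long time averages: the mean enstrophy converges in the inviscid limit, and the limit obeys the enstrophy balance.

\section{The setup}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\R^2)$, and $\|\cdot\|_\infty$ for the norm of $L^\infty(\R^2)$. The equations are
\begin{equation}
\partial_t u+u\cdot\nabla u-\nu\Delta u+\gamma u+\nabla p=f,\qquad \nabla\cdot u=0,\qquad u(0)=u_0,
\label{ueq}
\end{equation}
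with $\nu>0$. The damping $\gamma>0$, the time independent force $f$ and the initial velocity $u_0$ are fixed. The vorticity $\omega=\omega^\nu=\nabla^\perp\cdot u$ solves
\begin{equation}
\partial_t\omega+u\cdot\nabla\omega-\nu\Delta\omega+\gamma\omega=g,\qquad g=\nabla^\perp\cdot f.
\label{omeq}
\end{equation}
We assume throughout that
\begin{equation}
u_0,f\in H^1(\R^2)^2,\qquad\nabla\cdot u_0=0,\qquad\omega_0,g\in L^\infty(\R^2).
\label{hyp}
\end{equation}
The hypotheses of (\cite{cr}) imply (\ref{hyp}). Indeed, $L^1\cap L^\infty\subset L^2$, and by Plancherel's theorem a divergence-free field $u\in L^2$ satisfies
\begin{equation}
\|\nabla u\|=\|\nabla^\perp\cdot u\|.
\label{curl}
\end{equation}

The only result that we quote is the classical well-posedness at fixed $\nu>0$ (\cite{lady}, \cite{temam}), which is unaffected by the term $\gamma u$: equation (\ref{ueq}) has a unique solution
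$$
u\in C([0,\infty);H^1)\cap L^2_{loc}([0,\infty);H^2).
$$
Thus $\omega\in L^2_{loc}([0,\infty);H^1)$ and $\partial_t\omega\in L^2_{loc}([0,\infty);H^{-1})$, which justifies the choices of test functions made below. Note that $\langle u\cdot\nabla\phi,\phi\rangle=0$ for all $\phi\in H^1$. We set
$$
A=\max\{\|\omega_0\|,\gamma^{-1}\|g\|\},\qquad M=\max\{\|\omega_0\|_\infty,\gamma^{-1}\|g\|_\infty\}.
$$

\begin{prop}\label{bounds}
The bounds $\|\omega(t)\|\le A$ and $\|\omega(t)\|_\infty\le M$ hold for all $t\ge0$ and all $\nu>0$.
\end{prop}

\noindent{\bf Proof.} Testing (\ref{omeq}) with $\omega$ gives the enstrophy balance
\begin{equation}
\frac12\frac{d}{dt}\|\omega\|^2+\nu\|\nabla\omega\|^2=\langle g,\omega\rangle-\gamma\|\omega\|^2.
\label{bal}
\end{equation}
The right-hand side is nonpositive whenever $\|\omega\|\ge A$, and the first bound follows. Testing with $\phi=(\omega-M)_+$ gives
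$$
\frac12\frac{d}{dt}\|\phi\|^2+\nu\|\nabla\phi\|^2=\langle g-\gamma\omega,\phi\rangle\le0.
$$
Since $\phi(0)=0$, we have $\omega\le M$. The same argument applies to $-\omega$. $\quad\Box$

\section{The enstrophy flux}

For $s>0$ and $h\in L^2$ we write
$$
h_s=e^{s\Delta}h=G_s\star h,\qquad G_s(y)=\frac1{4\pi s}e^{-|y|^2/4s}.
$$
The map $h\mapsto h_s$ is symmetric and commutes with derivatives, and $(h_s)_s=h_{2s}$. The energy identity of the heat equation is
\begin{equation}
Z_s(h):=\|h\|^2-\|h_s\|^2=2\int_0^s\|\nabla h_\sigma\|^2\,d\sigma.
\label{heat}
\end{equation}
In particular $0\le Z_s(h)\le\|h\|^2$, and $Z_s(h)$ is nondecreasing in $s$. We think of $Z_s(\omega)=\langle\omega,\omega-\omega_{2s}\rangle$ as the enstrophy in the scales smaller than $\sqrt s$. The flux into these scales is $\langle u\cdot\nabla\omega,\omega_{2s}\rangle$.

\begin{lemma}\label{flux}
For all $s>0$, the solution satisfies
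$$
|\langle u\cdot\nabla\omega,\omega_{2s}\rangle|\le 2MA\,\sqrt s\,\|\nabla\omega_s\|.
$$
\end{lemma}

\noindent{\bf Proof.} We integrate by parts and use $\langle u\,\omega_s,\nabla\omega_s\rangle=0$:
$$
\langle u\cdot\nabla\omega,\omega_{2s}\rangle=-\langle(u\omega)_s,\nabla\omega_s\rangle=\langle u\,\omega_s-(u\omega)_s,\nabla\omega_s\rangle.
$$
Now
$$
\bigl(u\,\omega_s-(u\omega)_s\bigr)(x)=\int_{\R^2}G_s(y)\,\bigl(u(x)-u(x-y)\bigr)\,\omega(x-y)\,dy.
$$
By (\ref{curl}) and Proposition \ref{bounds} we have $\|u-u(\cdot-y)\|\le|y|\,\|\nabla u\|\le A|y|$ and $|\omega|\le M$. Hence
$$
\|u\,\omega_s-(u\omega)_s\|\le MA\int_{\R^2}|y|\,G_s(y)\,dy\le2MA\sqrt s,
$$
because $G_s$ is a probability density with second moment $4s$. The Cauchy-Schwarz inequality finishes the proof. $\quad\Box$

\medskip

Given $t_0\ge0$ and $t>0$, we denote time averages by
$$
\overline F=\frac1t\int_0^tF(\tau+t_0)\,d\tau.
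$$

\begin{lemma}\label{scale}
For every $0<a<1$ there exists $s\in[a,\sqrt a\,]$ such that
$$
s\,\overline{\|\nabla\omega_s\|^2}\le\frac{A^2}{|\log a|}.
$$
\end{lemma}

\noindent{\bf Proof.} By Fubini's theorem, (\ref{heat}) and Proposition \ref{bounds},
$$
\int_a^{\sqrt a}s\,\overline{\|\nabla\omega_s\|^2}\;\frac{ds}s\le\frac{A^2}2,
\qquad\mbox{while}\qquad
\int_a^{\sqrt a}\frac{ds}s=\frac{|\log a|}2.\quad\Box
$$

\noindent The scale $s$ depends on $\nu$, $t_0$ and $t$. This is harmless, because $s$ does not appear in the final estimate.

\section{Long time averages and the inviscid limit}

For $0<a<1$ let
$$
\delta(a)=\frac{A^2}{|\log a|}+\frac{2MA^2}{|\log a|^{1/2}}+A\,\|g-g_{2\sqrt a}\|.
$$
This function does not depend on $\nu$. By Plancherel's theorem, $\|g-g_s\|$ is nondecreasing in $s$ and tends to zero as $s\to0$. So $\delta(a)\to0$ as $a\to0$.

\begin{thm}\label{thmmain}
Assume (\ref{hyp}). For all $0<\nu\le a<1$, $t_0\ge0$ and $t>0$,
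\begin{equation}
\nu\,\overline{\|\nabla\omega\|^2}+\gamma\,\overline{Z_a(\omega)}\le\delta(a)+\frac{A^2}{2t}.
\label{est}
\end{equation}
In particular, for $0<\nu<1$,
\begin{equation}
\nu\,\limsup_{t\to\infty}\frac1t\int_0^t\|\nabla\omega^\nu(\tau+t_0)\|^2\,d\tau\le\delta(\nu),
\label{rate}
\end{equation}
and (\ref{main}) holds for every $t_0\ge0$.
\end{thm}

\noindent{\bf Proof.} Take $s\in[a,\sqrt a\,]$ from Lemma \ref{scale} and test (\ref{omeq}) with $\omega-\omega_{2s}$. Since $\langle u\cdot\nabla\omega,\omega\rangle=0$, we obtain
$$
\frac12\frac{d}{dt}Z_s(\omega)+\gamma Z_s(\omega)+\nu\|\nabla\omega\|^2
=\nu\|\nabla\omega_s\|^2+\langle u\cdot\nabla\omega,\omega_{2s}\rangle+\langle g-g_{2s},\omega\rangle.
$$
We average this identity in time. On the left, $0\le Z_a(\omega)\le Z_s(\omega)\le A^2$. So the first term contributes at least $-A^2/(2t)$, and the second at least $\gamma\,\overline{Z_a(\omega)}$. On the right we use $\nu\le s$ for the first term, Lemma \ref{flux} and the Cauchy-Schwarz inequality in time for the second, and $s\le\sqrt a$ for the third. The average of the right-hand side is then at most
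$$
s\,\overline{\|\nabla\omega_s\|^2}+2MA\left(s\,\overline{\|\nabla\omega_s\|^2}\right)^{1/2}+A\,\|g-g_{2\sqrt a}\|,
$$
which is at most $\delta(a)$ by the choice of $s$. This proves (\ref{est}). Taking $a=\nu$ and letting $t\to\infty$ gives (\ref{rate}), and letting $\nu\to0$ gives (\ref{main}). $\quad\Box$

\medskip

\noindent{\bf Remarks.} By (\ref{est}), the average dissipation tends to zero when $\nu\to0$ and $t\to\infty$ in any manner, uniformly in $t_0$. If $g\in H^\alpha$ for some $0<\alpha\le2$, then $\|g-g_s\|\le s^{\alpha/2}\|g\|_{H^\alpha}$, and so $\delta(\nu)=O(|\log\nu|^{-1/2})$. We do not claim that this rate is optimal. The proof applies without change to periodic boundary conditions.

\section{Stationary statistical solutions}

Let $B$ be the closed ball of radius $A$ in $L^2(\R^2)$. The stationary statistical solutions associated in (\cite{cr}) to long time averages are Borel probability measures $\mu^\nu$ on $B$ such that
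\begin{equation}
\int\Phi\,d\mu^\nu=\Lim_{t\to\infty}\frac1t\int_0^t\Phi(\omega^\nu(\tau+t_0))\,d\tau
\label{mu}
\end{equation}
for all bounded, norm continuous $\Phi:B\to\R$. Here $\Lim$ is a generalized limit, that is, a linear functional lying between $\liminf$ and $\limsup$. It may depend on $\nu$. The next statement contains Theorem 5.3 of (\cite{cr}), together with the enstrophy balance from which that theorem is deduced there.

\begin{thm}\label{thmstat}
Assume (\ref{hyp}). Let $\mu^\nu$ satisfy (\ref{mu}), and let $\mu^0$ be a Borel probability measure on $B$. Suppose that, along a sequence $\nu\to0$, we have $\int\Phi\,d\mu^\nu\to\int\Phi\,d\mu^0$ for all weakly continuous $\Phi:B\to\R$. Then, along that sequence,
$$
\lim_{\nu\to0}\int\|\omega\|^2d\mu^\nu=\int\|\omega\|^2d\mu^0=\frac1\gamma\int\langle g,\omega\rangle\,d\mu^0.
$$
\end{thm}

\noindent{\bf Proof.} Small scales are controlled by (\ref{est}), which gives
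\begin{equation}
\int Z_a(\omega)\,d\mu^\nu\le\gamma^{-1}\delta(a)\qquad\mbox{for }\nu\le a<1.
\label{small}
\end{equation}
Large distances are controlled by the usual cutoff argument, as in (\cite{cr}). Testing (\ref{ueq}) with $u$ shows, as in Proposition \ref{bounds}, that $\|u\|\le U=\max\{\|u_0\|,\gamma^{-1}\|f\|\}$. Fix a smooth function $0\le\eta_1\le1$ that vanishes for $|x|\le1$ and equals $1$ for $|x|\ge2$, and put $\eta(x)=\eta_1(x/R)$ with $R\ge1$. Testing (\ref{omeq}) with $\eta\omega$ gives, for $\nu\le1$,
$$
\begin{aligned}
\frac12\frac d{dt}\int\eta\omega^2dx+\gamma\int\eta\omega^2dx
&\le\langle\eta g,\omega\rangle+\frac12\int(u\cdot\nabla\eta+\nu\Delta\eta)\,\omega^2dx\\
&\le A\|\eta g\|+\frac CR\,(UMA+A^2)=:\gamma\,\epsilon(R).
\end{aligned}
$$
Here $\epsilon(R)$ is independent of $\nu$ and tends to zero as $R\to\infty$. Averaging in time and using $\eta^2\le\eta$, we get
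\begin{equation}
\int\|\eta\omega\|^2d\mu^\nu\le\epsilon(R).
\label{tail}
\end{equation}

The operator $K\omega=((1-\eta)\omega)_a$ has a square integrable kernel. It is therefore compact, and $\|K\omega\|^2$ is weakly continuous on $B$. Since $\|K\omega\|\le\|\omega\|$ and $\|\omega_a-K\omega\|\le\|\eta\omega\|$, we have on $B$
$$
\|K\omega\|^2\le\|\omega\|^2=\|\omega_a\|^2+Z_a(\omega)\le\|K\omega\|^2+2A\|\eta\omega\|+Z_a(\omega).
$$
We integrate with respect to $\mu^\nu$ and use (\ref{small}) and (\ref{tail}). It follows that the lower and upper limits of $\int\|\omega\|^2d\mu^\nu$ as $\nu\to0$ both lie within $2A\epsilon(R)^{1/2}+\gamma^{-1}\delta(a)$ of $\int\|K\omega\|^2d\mu^0$. When $a\to0$ and $R\to\infty$, we have $K\omega\to\omega$ for each $\omega$, and dominated convergence gives the first equality.

Finally, averaging (\ref{bal}) and using (\ref{rate}), we find
$$
0\le\int\left(\langle g,\omega\rangle-\gamma\|\omega\|^2\right)d\mu^\nu\le\delta(\nu).
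$$
The function $\langle g,\omega\rangle$ is weakly continuous, so the second equality follows from the first. $\quad\Box$

\end{document}
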